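\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage{etoolbox}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\setenumerate{label=\textup{(\arabic*)},itemsep=3pt,topsep=3pt,leftmargin=2.2em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\AtEndEnvironment{remark}{\hfill\ensuremath{\Diamond}}
\AtEndEnvironment{example}{\hfill\ensuremath{\Diamond}}
\numberwithin{equation}{section}

\newcommand{\FP}{\mathrm{FP}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Id}{\mathrm{id}}
\newcommand{\Z}{\mathbb{Z}}

\title[Relation morphisms and path-positive homomorphisms]{Relation morphisms of directed graphs and path-positive homomorphisms}
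\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
De Castro, D'Andrea and Hajac proved that the admissible relation morphisms of directed graphs form a category on which Leavitt path algebras depend contravariantly. We give a short, self-contained proof of this theorem for arbitrary graphs and fields. We show that admissible relation morphisms are precisely the supports of those $*$-homomorphisms of Leavitt path algebras over~$\Z$ that send paths to sums of paths. Such homomorphisms evidently compose, so none of the seven admissibility conditions has to be checked for a composite relation. The same argument covers Cohn path algebras, graph C*-algebras and Toeplitz graph C*-algebras.
\end{abstract}

\maketitle

{\small\tableofcontents}

\section{Introduction}
\noindent
A directed graph encodes a presentation of its Leavitt path algebra~\cite{AAS} and of its graph C*-algebra, so it is natural to describe homomorphisms between these algebras in terms of graphs. Suitable graph homomorphisms induce such maps contravariantly~\cite{HTcon}, and suitable path homomorphisms induce them covariantly~\cite{HTcov}.

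De Castro, D'Andrea and Hajac~\cite{CDH} merged the two constructions by replacing maps with relations between paths. Their main result \cite[Theorems~6.6 and~6.7]{CDH} says that the relation morphisms obeying seven admissibility conditions form a category $\mathsf{ARG}$, and that summing over preimages defines a contravariant Leavitt path algebra functor on it. Their proof passes through two auxiliary categories. It follows the conditions one by one through a composition \cite[Lemmas~4.5, 4.7, 5.2, Corollary~6.4]{CDH}, obtains functoriality from unique decompositions of paths \cite[Lemmas~4.9, 4.10, Theorem~4.11]{CDH}, and verifies the second Cuntz--Krieger relation by an iterated cancellation \cite[Lemmas~6.2, 6.3]{CDH}. Later, de Castro and Meyer~\cite{CM} placed the induced C*-homomorphisms in the larger framework of groupoid actors, relying on the theory of groupoid models.

The goal of this paper is a simpler proof of that result, which is Theorem~\ref{main} below. We work over~$\Z$, where sums of paths cannot cancel. A $*$-homomorphism sending paths to sums of paths then has a support, which is a relation, and supports compose as relations do. Each admissibility condition can be read off from a single identity in the algebra. Conversely, every admissible relation morphism is the support of exactly one such homomorphism. This gives the category and the functor at once. We never decompose a path in a composite relation, and the cancellation process is replaced by the choice of a longest counterexample.

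The closest precedent for this method is due to Arnone \cite[Section~7]{A}. For finite graphs, he characterized his tidy maps as the scalar extensions of unital graded $*$-homomorphisms over $\Z$ preserving a certain $*$-subsemiring, and deduced that tidy maps compose. We use the semiring generated by paths alone, and our maps need be neither unital nor graded. For one of the seven conditions, regularity, composability is already deduced from the algebra in \cite[Corollary~6.4]{CDH}. Our derivation of regularity, and our routine checks of the relations other than (CK2), are those of \cite[Lemmas~4.2, 5.4, 6.3]{CDH}. The identity behind (CK2) is also proved, by a different induction, in \cite[Lemma~4.5]{CHLP}. None of these results is assumed here.

Section~\ref{sec:2} contains the definitions and a standard linear independence lemma. In Section~\ref{sec:3}, we pass from homomorphisms to relations and back. The theorem and its corollaries follow in Section~\ref{sec:4}. We close with two counterexamples in Section~\ref{sec:5}, which explain the role of the involution and of the integers.

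\section{Preliminaries}\label{sec:2}

\subsection{Graphs and paths}

We fix a field~$k$. A \emph{graph} $E$ consists of a set $E^0$ of vertices, a set $E^1$ of edges, and source and target maps $s,t\colon E^1\to E^0$. No finiteness or countability is assumed. The set $\reg(E)$ of \emph{regular} vertices consists of the vertices emitting a finite nonzero number of edges.

The set $\FP(E)$ of finite paths consists of the vertices, which have length~$0$, and the words $e_1\cdots e_n$ in edges with $t(e_i)=s(e_{i+1})$. A path $x$ has source $s(x)$, target $t(x)$ and length~$|x|$. We write $x\preceq x'$ if $x'=xp$ for some path~$p$, and $x\prec x'$ if in addition $x\neq x'$. Two paths are \emph{comparable} if $x\preceq x'$ or $x'\preceq x$. For $X,X'\subseteq\FP(E)$, we put
\begin{equation*}
XX':=\{xx'\mid x\in X,\ x'\in X',\ t(x)=s(x')\}.
\end{equation*}

\subsection{Categories of graphs}

Given $R\subseteq\FP(E)\times\FP(F)$, let $R^{-1}(y):=\{x\mid(x,y)\in R\}$. The composition of $R$ with $Q\subseteq\FP(F)\times\FP(G)$ is the relation $Q\circ R$ determined by
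\begin{equation}\label{eq:comp}
(Q\circ R)^{-1}(z)=\bigcup_{y\in Q^{-1}(z)}R^{-1}(y),\qquad z\in\FP(G).
\end{equation}
The diagonal relations $\Id_E$ are the identities for this composition.

\begin{definition}[{\cite[Definitions~3.2 and~6.5]{CDH}}]\label{def:adm}
A relation $R\subseteq\FP(E)\times\FP(F)$ is a \emph{relation morphism} $E\to F$ if $R^{-1}(v)\subseteq E^0$ for all $v\in F^0$, and $(x,y)\in R$ implies that $(s(x),s(y))\in R$ and $(t(x),t(y))\in R$. A relation morphism is \emph{admissible} if it is
\begin{enumerate}
\item \emph{multiplicative}: $R^{-1}(y)R^{-1}(y')\subseteq R^{-1}(yy')$ whenever $t(y)=s(y')$;
\item \emph{decomposable}: $R^{-1}(y)R^{-1}(y')\supseteq R^{-1}(yy')$ whenever $t(y)=s(y')$;
\item \emph{proper}: $R^{-1}(y)$ is finite for all $y\in\FP(F)$;
\item \emph{vertex disjoint}: the sets $R^{-1}(v)$, $v\in F^0$, are pairwise disjoint;
\item \emph{target bijective}: $t\colon R^{-1}(f)\to R^{-1}(t(f))$ is a bijection for all $f\in F^1$;
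\item \emph{monotone}: if $f,f'\in F^1$, $x\in R^{-1}(f)$, $x'\in R^{-1}(f')$ and $x\preceq x'$, then $f=f'$ and $x=x'$;
\item \emph{regular}: if $v\in\reg(F)$, then every path with source in $R^{-1}(v)$ is comparable with an element of $R^{-1}(f)$ for some edge $f$ with $s(f)=v$.
\end{enumerate}
\end{definition}
Graphs and relation morphisms form a category, denoted by~$\mathsf{RG}$.

\subsection{Algebras associated to graphs}

Let $K$ be either $\Z$ or~$k$. The \emph{Leavitt path algebra} $L_K(E)$ is the universal, not necessarily unital, $K$-algebra with generators $S_v$, $S_e$, $S_e^*$, for $v\in E^0$ and $e\in E^1$, and relations
\begin{itemize}[leftmargin=4em,itemsep=3pt]
\item[(V)] $S_vS_{v'}=\delta_{v,v'}S_v$,
\item[(E)] $S_{s(e)}S_e=S_e=S_eS_{t(e)}$ and $S_{t(e)}S_e^*=S_e^*=S_e^*S_{s(e)}$,
\item[(CK1)] $S_e^*S_{e'}=\delta_{e,e'}S_{t(e)}$,
\item[(CK2)] $S_v=\sum_{s(e)=v}S_eS_e^*$ for $v\in\reg(E)$.
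\end{itemize}
Omitting (CK2) gives the \emph{Cohn path algebra}~$C_K(E)$. Both algebras carry the $K$-linear involution $*$ that fixes $S_v$ and exchanges $S_e$ with~$S_e^*$. Comparing presentations, we see that $L_k(E)=k\otimes_\Z L_\Z(E)$ and $C_k(E)=k\otimes_\Z C_\Z(E)$.

Put $S_{e_1\cdots e_n}:=S_{e_1}\cdots S_{e_n}$. Then $S_xS_{x'}$ equals $S_{xx'}$ if $t(x)=s(x')$ and vanishes otherwise, while
\begin{equation}\label{eq:prod}
S_x^*S_{x'}=\begin{cases}
S_p&\text{if }x'=xp,\\
S_p^*&\text{if }x=x'p,\\
0&\text{if $x$ and $x'$ are not comparable.}
\end{cases}
\end{equation}
The next fact is standard (cf.\ \cite[Proposition~4.9]{T}). We prove it with a graded variant of the path modules of~\cite{Chen}.

\begin{lemma}\label{lem:ind}
The elements $S_x$ with $|x|\geq0$, together with the elements $S_x^*$ with $|x|\geq1$, are linearly independent in~$L_K(E)$.
\end{lemma}
\begin{proof}
Let $\partial E$ consist of the infinite paths $e_1e_2\cdots$ and the finite paths whose target is not regular. Every vertex is the source of an element of~$\partial E$. On the free $K$-module with basis $\partial E\times\Z$, define
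\begin{equation*}
S_{s(\xi)}(\xi,n):=(\xi,n),\qquad S_e(\xi,n):=(e\xi,n+1),\qquad S_e^*(e\xi,n+1):=(\xi,n),
\end{equation*}
where $t(e)=s(\xi)$, and let the generators act by zero in all other cases. These operators satisfy the defining relations, (CK2) because an element of $\partial E$ with regular source has a first edge.

Suppose that $\sum_x a_xS_x+\sum_{|x|\geq1}b_xS_x^*=0$. Given a path $x$, choose $\xi\in\partial E$ with $s(\xi)=t(x)$ and apply this sum to $(\xi,0)$. The coefficient of $(x\xi,|x|)$ in the result is~$a_x$. Hence all $a_x$ vanish. After applying the involution, so do all~$b_x$.
\end{proof}

\section{Path-positive homomorphisms}\label{sec:3}
\noindent
Let $P(E)\subseteq L_\Z(E)$ be the set of all finite sums of elements $S_x$, $x\in\FP(E)$, with repetitions and the empty sum allowed. It is closed under addition and multiplication. By Lemma~\ref{lem:ind}, every $a\in P(E)$ has a well-defined finite \emph{support} $\supp a\subseteq\FP(E)$, the set of paths occurring in it. As no coefficient is negative,
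\begin{equation}\label{eq:supp}
\supp(a+b)=\supp a\cup\supp b,\qquad \supp(ab)=(\supp a)(\supp b).
\end{equation}

\begin{definition}
A $*$-homomorphism $\Phi\colon L_\Z(F)\to L_\Z(E)$ is \emph{path positive} if $\Phi(P(F))\subseteq P(E)$. Its \emph{support} is the relation $R_\Phi\subseteq\FP(E)\times\FP(F)$ given by
\begin{equation*}
R_\Phi^{-1}(y):=\supp\Phi(S_y).
\end{equation*}
\end{definition}

Identity maps and compositions of path-positive homomorphisms are path positive. Moreover, \eqref{eq:comp} and the first equality in \eqref{eq:supp} give
\begin{equation}\label{eq:functor}
R_{\Id}=\Id_E,\qquad R_{\Phi\circ\Psi}=R_\Psi\circ R_\Phi.
\end{equation}

\subsection{From homomorphisms to relations}

\begin{lemma}\label{lem:A}
If $\Phi\colon L_\Z(F)\to L_\Z(E)$ is path positive, then $R:=R_\Phi$ is an admissible relation morphism, and
\begin{equation}\label{eq:formula}
\Phi(S_y)=\sum_{x\in R^{-1}(y)}S_x\qquad\text{for all }y\in\FP(F).
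\end{equation}
\end{lemma}
\begin{proof}
Supports are finite, so $R$ is proper. For $v\in F^0$, the element $\Phi(S_v)$ is fixed by the involution, so its support consists of vertices by Lemma~\ref{lem:ind}. Being idempotent, it has no coefficient other than $0$ or~$1$. Taking supports in
\begin{equation*}
\Phi(S_v)\Phi(S_{v'})=0\quad(v\neq v'),\qquad \Phi(S_y)\Phi(S_{y'})=\Phi(S_{yy'})\quad(t(y)=s(y'))
\end{equation*}
shows that $R$ is vertex disjoint, multiplicative and decomposable. In particular, we have $R^{-1}(y)=R^{-1}(s(y))R^{-1}(y)R^{-1}(t(y))$, so $R$ preserves sources and targets.

Next, write $\Phi(S_y)=S_{x_1}+\cdots+S_{x_n}$. Since $S_y^*S_y=S_{t(y)}$,
\begin{equation*}
\Phi(S_{t(y)})=\sum_iS_{t(x_i)}+\sum_{i\neq j}S_{x_i}^*S_{x_j}.
\end{equation*}
By \eqref{eq:prod} and Lemma~\ref{lem:ind}, nothing cancels on the right, and on the left is a sum over distinct vertices. Hence the $t(x_i)$ are distinct, and so are the~$x_i$, which proves~\eqref{eq:formula}. A nonzero term with $i\neq j$ would now be $S_p$ or $S_p^*$ with $|p|\geq1$, which does not occur on the left. Thus the $x_i$ are pairwise incomparable, and $t$ maps them bijectively onto $R^{-1}(t(y))$. Likewise, for distinct edges $f,f'$, nothing cancels in the expansion of $\Phi(S_f)^*\Phi(S_{f'})=0$, so no element of $R^{-1}(f)$ is comparable with one of~$R^{-1}(f')$. Therefore, $R$ is target bijective and monotone.

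Finally, if $v\in\reg(F)$ and $s(p)\in R^{-1}(v)$, then
\begin{equation*}
0\neq S_p=\Phi(S_v)S_p=\sum_{s(f)=v}\Phi(S_f)\Phi(S_f)^*S_p.
\end{equation*}
So $S_x^*S_p\neq0$ for some $x\in R^{-1}(f)$ with $s(f)=v$, and $R$ is regular by~\eqref{eq:prod}.
\end{proof}

\subsection{From relations to homomorphisms}

\begin{lemma}\label{lem:B}
Every admissible relation morphism $R\colon E\to F$ is the support of exactly one path-positive homomorphism $\Phi_R\colon L_\Z(F)\to L_\Z(E)$.
\end{lemma}
\begin{proof}
Uniqueness follows from~\eqref{eq:formula}. For existence, use properness to define
\begin{equation*}
T_y:=\sum_{x\in R^{-1}(y)}S_x,\qquad y\in F^0\cup F^1.
\end{equation*}
The elements $T_v,T_f,T_f^*$ satisfy (V) and (E) because $R$ is a vertex-disjoint relation morphism. They satisfy (CK1) because monotonicity and target bijectivity give
\begin{equation*}
T_f^*T_{f'}=\delta_{f,f'}\sum_{x\in R^{-1}(f)}S_{t(x)}=\delta_{f,f'}T_{t(f)}.
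\end{equation*}

To prove (CK2), fix $v\in\reg(F)$ and put
\begin{equation*}
D:=T_v-\sum_{s(f)=v}T_fT_f^*,\qquad X:=\bigcup_{s(f)=v}R^{-1}(f).
\end{equation*}
The set $X$ is finite. The relations already verified give $DT_v=D$, and $DT_f=0$ when $s(f)=v$. For $x\in R^{-1}(f)$, target bijectivity gives $S_x=T_fS_{t(x)}$. Hence $DS_x=0$ for all $x\in X$.

Suppose that $D\neq0$. As $D=DT_v$, there is a path $p$ with $s(p)\in R^{-1}(v)$ and $DS_p\neq0$. No $x\in X$ satisfies $x\preceq p$, so regularity gives $p\prec x$ for some $x\in X$. Therefore, there are only finitely many such $p$, and we choose a longest one. Since $p\prec x$, the vertex $t(p)$ emits an edge. For every edge $e$ that it emits, $pe$ is comparable with some $x'\in X$ by regularity, and $pe\preceq x'$ because $x'\preceq p$ is excluded. As $X$ is finite, there are only finitely many such~$e$. Thus $t(p)\in\reg(E)$, and the maximality of $p$ yields the contradiction
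\begin{equation*}
DS_p=\sum_{s(e)=t(p)}DS_{pe}S_e^*=0.
\end{equation*}

Consequently, $S_v\mapsto T_v$, $S_f\mapsto T_f$, $S_f^*\mapsto T_f^*$ defines a $*$-homomorphism~$\Phi_R$, which is path positive because $P(E)$ is closed under sums and products. Its support and $R$ have the same preimages of vertices and edges. Both are multiplicative and decomposable, the former by Lemma~\ref{lem:A}, so they coincide.
\end{proof}

\section{Leavitt path algebras and graph C*-algebras}\label{sec:4}

\subsection{The Leavitt functor}

We can now prove the main theorem of~\cite{CDH}.

\begin{theorem}[{\cite[Theorems~6.6 and~6.7]{CDH}}]\label{main}
All graphs, with the admissible relation morphisms, form a subcategory $\mathsf{ARG}$ of~$\mathsf{RG}$. For every field $k$ and every $R\in\mathsf{ARG}(E,F)$, the formulas
\begin{equation}\label{eq:RL}
R_L^*(S_y)=\sum_{x\in R^{-1}(y)}S_x,\qquad R_L^*(S_y^*)=\sum_{x\in R^{-1}(y)}S_x^*,\qquad y\in F^0\cup F^1,
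\end{equation}
define an algebra homomorphism $R_L^*\colon L_k(F)\to L_k(E)$. The assignments $E\mapsto L_k(E)$ and $R\mapsto R_L^*$ form a contravariant functor from $\mathsf{ARG}$ to the category of $k$-algebras.
\end{theorem}
\begin{proof}
Let $R\colon E\to F$ and $Q\colon F\to G$ be admissible. By Lemma~\ref{lem:B} and \eqref{eq:functor}, the relation $Q\circ R$ is the support of the path-positive homomorphism $\Phi_R\circ\Phi_Q$. Hence it is admissible by Lemma~\ref{lem:A}, and $\Phi_{Q\circ R}=\Phi_R\circ\Phi_Q$ by uniqueness. In the same way, $\Id_E$ is admissible and $\Phi_{\Id_E}$ is the identity map. Thus $\mathsf{ARG}$ is a category and $R\mapsto\Phi_R$ is a contravariant functor. Tensoring with $k$ gives the functor $R\mapsto R_L^*:=\Id_k\otimes\Phi_R$, which satisfies \eqref{eq:RL} by~\eqref{eq:formula}.
\end{proof}

\begin{remark}
The proof identifies $\mathsf{ARG}^{\mathrm{op}}$ with the category of graphs and path-positive homomorphisms. It also shows that \eqref{eq:RL} holds for all paths~$y$. By Lemma~\ref{lem:ind}, the functor of Theorem~\ref{main} is therefore faithful over every field.
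\end{remark}

\subsection{The Cohn and C*-algebra functors}

\begin{corollary}[{\cite[Theorems~5.3 and~5.5]{CDH}}]
The relation morphisms satisfying conditions \textup{(1)--(6)} of Definition~\ref{def:adm} form a subcategory $\mathsf{CRG}$ of $\mathsf{RG}$, on which $E\mapsto C_k(E)$ and the formulas \eqref{eq:RL} define a contravariant functor.
\end{corollary}
\begin{proof}
Lemma~\ref{lem:ind} holds in $C_\Z(E)$, since $L_\Z(E)$ is a quotient of it. Repeat the proofs of Lemmas~\ref{lem:A} and~\ref{lem:B} and of Theorem~\ref{main}, omitting the paragraphs on regularity and~(CK2).
\end{proof}

The graph C*-algebra $C^*(E)$ and the Toeplitz graph C*-algebra $\mathcal T(E)$ are the enveloping C*-algebras of $L_{\mathbb C}(E)$ and $C_{\mathbb C}(E)$, respectively, where the involution is now extended antilinearly from the integral algebras. The maps \eqref{eq:RL} preserve this involution, and taking enveloping C*-algebras is functorial. Hence we obtain:

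\begin{corollary}[{\cite[Corollaries~5.6 and~6.8]{CDH}}]
The formulas \eqref{eq:RL} make $E\mapsto C^*(E)$ and $E\mapsto\mathcal T(E)$ contravariant functors from $\mathsf{ARG}$ and $\mathsf{CRG}$, respectively, to the category of C*-algebras and $*$-homomorphisms.
\end{corollary}

\section{Counterexamples}\label{sec:5}
\noindent
Lemma~\ref{lem:A} fails if one drops the involution, and it can fail in positive characteristic. The latter is the reason for bringing in the field only at the last step.

\begin{example}
Let $F$ be a single vertex $v$, and let $E$ be a single edge $e$ from $u$ to $w\neq u$. Since $S_u+S_e$ is idempotent, $S_v\mapsto S_u+S_e$ defines a ring homomorphism taking $P(F)$ into~$P(E)$. Its support contains $(e,v)$, so it is not a relation morphism.
\end{example}

\begin{example}
Let $E$ have one vertex and four loops $e_1,\dots,e_4$, and let $k=\mathbb F_2$. The $4\times4$ matrix with zeros on the diagonal and ones elsewhere is orthogonal over~$k$. Hence $S_{e_i}\mapsto\sum_{j\neq i}S_{e_j}$ defines a unital $*$-endomorphism of $L_k(E)$ that sends paths to sums of paths. Its support is neither monotone nor target bijective.
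\end{example}

\end{document}
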